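\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbb{E}}

\title{A short analysis of sequential importance sampling\\ for perfect matchings in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alimohammadi, Diaconis, Roghani and Saberi showed that sequential importance sampling estimates the number of perfect matchings of a $\lambda$-dense bipartite graph, with expected relative error $\epsilon$, from $O(n^{\frac{1-2\lambda}{\lambda}\epsilon^{-2}})$ samples. This note gives a short proof of their theorem. A single use of linearity of expectation replaces the switching, concentration and convexity arguments of the original. The proof holds for every $n$, and for $\epsilon<1$ it lowers the factor $\epsilon^{-2}$ in the exponent to $\epsilon^{-1}$.
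\end{abstract}

\section{Introduction}

Let $G$ be a bipartite graph with $n$ vertices on each side. A perfect matching is a set of edges that covers each vertex once, and the number $M(G)$ of perfect matchings is the permanent of the $n\times n$ adjacency matrix $A$. Finding $M(G)$ exactly is $\#$P-complete \cite{Valiant}, but Markov chains approximate it in polynomial time \cite{JSV}.

Sequential importance sampling (SIS) is an alternative that is much easier to run \cite{Rasmussen,BS}. It matches the vertices of one side in turn, at random, and reports the reciprocal of the probability of its choices. Alimohammadi, Diaconis, Roghani and Saberi \cite{ADRS} gave a polynomial bound on the number of runs that it needs on dense graphs. Our purpose is to prove their theorem simply.

The statement involves three definitions. The graph $G$ is \emph{$\lambda$-dense} if its minimum degree is at least $(\frac12+\lambda)n$. The \emph{doubly stochastic scaling} of $A$ is the matrix of the form
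\begin{equation}\label{eq:scaling}
Q_{ij}=\alpha_iA_{ij}\beta_j,\qquad \alpha_i,\beta_j>0,
\end{equation}
whose rows and columns all sum to $1$. Finally, Algorithm~1 (Section~\ref{sec:alg}) is SIS with a uniformly random vertex order and with edges drawn in proportion to $Q$. If $N$ independent runs of it return the probabilities $p_1,\dots,p_N$, the \emph{estimator} of $M(G)$ is
\[
I_N=\frac1N\sum_{t=1}^N\frac1{p_t}.
\]

\begin{theorem}\label{thm:main}
For every $\lambda\in(0,\frac12)$ and $\epsilon>0$ there is a constant $C_{\lambda,\epsilon}>0$ such that, for every $n\ge1$ and every $\lambda$-dense graph $G$ on $2n$ vertices,
\[
\E\left(\frac{|I_N-M(G)|}{M(G)}\right)\le\epsilon
\qquad\text{whenever}\qquad
N\ge C_{\lambda,\epsilon}\,n^{\frac{1-2\lambda}{\lambda}\min\{\epsilon^{-1},\,\epsilon^{-2}\}}.
\]
Each sample can be drawn in time $O(n^3)$.
\end{theorem}

This contains Theorem~1.1 of \cite{ADRS}, which is the same statement with $\epsilon^{-2}$ in place of the minimum and with $n$ sufficiently large.

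As in \cite{ADRS}, the plan is to show that the Kullback--Leibler (KL) divergence between the uniform distribution and the output of the algorithm is $O(\log n)$. This means comparing the product of the $n$ normalizing constants met by the algorithm with van der Waerden's lower bound $n!/n^n$ for $\per(Q)$. In \cite{ADRS} the factors of that product are grouped by \emph{vertex}, which leads to a nonlinear maximization over each row of $Q$. It is handled by switching arguments for the edge marginals, a convexity lemma resting on a Chernoff bound for negatively associated variables, and a Bregman-type estimate for an extremal matrix.

We fix the matching and group the factors by \emph{time}. When $k$ vertices remain to be processed, the normalizing constant is at most a sum of $k$ entries of $Q$. The mean of this sum over the random order can be written down exactly, and it is $(k+O_\lambda(1))/n$. We compare it with the $k$th factor of $n!/n^n=\prod_k k/n$, and the errors add up to a harmonic sum. None of the tools just listed is needed. Apart from the existence of $Q$, the only theorem we quote is van der Waerden's bound, which \cite{ADRS} quotes as well.

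Several ingredients are borrowed, and we prove them again here. The passage from KL-divergence to sample size is the truncation argument of Chatterjee and Diaconis \cite{CD}. The estimate on the entries of $Q$ comes from Huber and Law \cite{HL} and from \cite{ADRS}. Averaging over a random order and using the concavity of the logarithm is a standard device of the entropy method \cite{Radhakrishnan,CK,LL}. Our contribution is the observation that this device, applied at each fixed time, is already accurate enough for Theorem~\ref{thm:main}.

Section~\ref{sec:background} fixes notation and collects the background. Section~\ref{sec:main} describes the algorithm and proves the theorem. The cost of one sample is checked in Appendix~\ref{sec:time}.

\section{Notation and Background}\label{sec:background}

\subsection{Graph Notation}

The sides of $G$ are $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$, and $A_{ij}$ is $1$ if $x_iy_j$ is an edge and $0$ otherwise. We identify a perfect matching with the permutation $\sigma\in S_n$ for which its edges are $x_iy_{\sigma(i)}$. The set of perfect matchings is $\chi_G$, so $M(G)=|\chi_G|$. Logarithms are natural, and throughout
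\[
\kappa=\frac{1-2\lambda}{4\lambda}.
\]

\subsection{Background on Importance Sampling}

Let $\mu$ and $\nu$ be strictly positive probability distributions on a finite set, and put $\rho=\nu/\mu$. Then $\E_\mu\rho=1$, and the KL-divergence is $L=D_{KL}(\nu\|\mu)=\E_\nu\log\rho\ge0$.

The next lemma joins the truncation in \cite[Theorem~1.1]{CD} to the use of Markov's inequality in \cite[Lemma~2.2]{ADRS}. Since only a normalizing constant is being estimated, the square root that \cite{CD} places on the tail probability can be dropped. Sample sizes under general $f$-divergences are studied by Block and Shetty \cite{BlockShetty}.

\begin{lemma}\label{lem:IS}
Let $Z_1,\dots,Z_N$ be independent with law $\mu$. For every $\delta>0$,
\[
\E\Big|\frac1N\sum_{t=1}^N\rho(Z_t)-1\Big|\le\delta+\frac{e^{(L+1)/\delta}}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Put $a=e^{2(L+1)/\delta}$ and split $\rho=\rho\mathbf 1_{\{\rho\le a\}}+\rho\mathbf 1_{\{\rho>a\}}$. Under $\mu$, the first part has second moment at most $a\E_\mu\rho=a$, so its sample mean is within $\sqrt{a/N}$ of its expectation in $L^1$. The second part is nonnegative with expectation $\nu(\rho>a)$, so its sample mean is within $2\nu(\rho>a)$ of its expectation in $L^1$. Finally, $\log(1+\rho)\le\log\rho+1/\rho$ and $\E_\nu(1/\rho)=1$, so Markov's inequality gives
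\[
\nu(\rho>a)\le\frac{\E_\nu\log(1+\rho)}{\log a}\le\frac{L+1}{\log a}=\frac\delta2.\qedhere
\]
\end{proof}

\subsection{Background on Permanents}

The permanent of an $n\times n$ matrix $B$ is $\per(B)=\sum_{\sigma\in S_n}\prod_iB_{i\sigma(i)}$. The following bound was conjectured by van der Waerden.

\begin{theorem}[Egorychev \cite{Egorychev}, Falikman \cite{Falikman}]\label{thm:vdw}
If $B$ is a nonnegative $n\times n$ matrix whose rows and columns all sum to $1$, then $\per(B)\ge n!/n^n$.
\end{theorem}

The scaling \eqref{eq:scaling} exists, and $Q$ is unique, whenever $A\ne0$ has no $r\times s$ zero submatrix with $r,s\ge1$ and $r+s=n$ \cite{BPS,SK}. A $\lambda$-dense graph meets this condition, since a zero submatrix has $r,s<n/2$. Theorem~\ref{thm:vdw} then shows in particular that $M(G)>0$.

Rasmussen \cite{Rasmussen} analyzed SIS for permanents with uniform choices, and Beichl and Sullivan \cite{BS} proposed guiding it by the scaling. Variants that rescale the remaining matrix during a run are studied in \cite{DKPU,Elbek}. Anari and Rezaei \cite{AR} used the KL-divergence of a random-order sampler, guided by the true edge marginals, to bound the permanent from above.

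Dense graphs can also be treated by other methods. These include the rejection sampler of Huber and Law \cite{HL}, the recent deterministic scheme of Yi \cite{Yi}, and the fast general scheme of Chen, Guo, Vigoda and Yang \cite{CGVY}. Those results concern different algorithms. We know of no earlier proof of a polynomial sample size for $I_N$ on $\lambda$-dense graphs other than the one in \cite{ADRS}.

\section{The SIS Estimator for the Number of Perfect Matchings}\label{sec:main}

From now on $G$ is $\lambda$-dense and $Q$ is given by \eqref{eq:scaling}. Section~\ref{sec:alg} deduces Theorem~\ref{thm:main} from a bound on the KL-divergence, and Section~\ref{sec:KL} proves that bound.

\subsection{The Algorithm and the Number of Samples}\label{sec:alg}

Call an edge \emph{extendable} if some perfect matching of $G$ contains it together with all the edges chosen so far. The algorithm below is that of \cite{ADRS}. We number its steps downward, so that $k$ vertices of $X$ are unmatched when step $k$ begins.

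\begin{quote}
\textbf{Algorithm 1.} \emph{Input:} $G$ and $Q$.
\begin{enumerate}
\item Choose $\pi\in S_n$ uniformly at random, and set $p=1$.
\item For $k=n,n-1,\dots,1$, put $i=\pi(k)$ and $J=\{j: x_iy_j\text{ is extendable}\}$. Choose $j\in J$ with probability $Q_{ij}/\sum_{j'\in J}Q_{ij'}$, multiply $p$ by this probability, and set $\sigma(i)=j$.
\item Return $\sigma$ and $p_\pi(\sigma)=p$.
\end{enumerate}
\end{quote}

For each $\pi$, the algorithm always completes a perfect matching, and $p_\pi$ is a strictly positive probability distribution on $\chi_G$. Let $\mu(\pi,\sigma)=p_\pi(\sigma)/n!$ be the joint law of the order and the matching, and let $\nu$ be uniform on $S_n\times\chi_G$. Then
\[
\rho(\pi,\sigma)=\frac{\nu(\pi,\sigma)}{\mu(\pi,\sigma)}=\frac1{M(G)\,p_\pi(\sigma)}.
\]
Thus $I_N/M(G)$ is exactly the sample mean in Lemma~\ref{lem:IS}, and in particular it has expectation $1$.

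\begin{lemma}\label{lem:KL}
With $\mu$ and $\nu$ as above, $L=D_{KL}(\nu\|\mu)\le\kappa(1+\log n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $I_N/M(G)$ is nonnegative with mean $1$, the expected relative error never exceeds $2$. So assume $\epsilon<2$, and put $\delta=\frac12\max\{\epsilon,\epsilon^2\}<\epsilon$. By Lemmas~\ref{lem:IS} and~\ref{lem:KL}, the error is at most $\epsilon$ as soon as
\[
N\ge\frac{e^{2(1+\kappa)/\delta}}{(\epsilon-\delta)^2}\;n^{2\kappa/\delta}.
\]
The first factor depends only on $\lambda$ and $\epsilon$, and $2\kappa/\delta=\frac{1-2\lambda}{\lambda}\min\{\epsilon^{-1},\epsilon^{-2}\}$. The running time is given by Proposition~\ref{prop:time}.
\end{proof}

\subsection{Bounding the KL-divergence by Averaging over the Order}\label{sec:KL}

Density is used through the following fact. Its proof recovers the bound $Q_{ij}\le1/(2\lambda n)$ of \cite{HL} and then sums over the rows as in \cite[proof of Lemma~3.3]{ADRS}.

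\begin{lemma}\label{lem:trace}
Every $\sigma\in\chi_G$ satisfies $\sum_iQ_{i\sigma(i)}\le1+\kappa$.
\end{lemma}

\begin{proof}
Let $\alpha_r=\max_i\alpha_i$ and $\beta_s=\max_j\beta_j$, and put $U=\{i:A_{is}=1\}$ and $V=\{j:A_{rj}=1\}$. Column $s$ and row $r$ of $Q$ sum to $1$, so $\sum_{i\in U}\alpha_i=1/\beta_s$ and $\sum_{j\in V}\beta_j=1/\alpha_r$. Hence
\[
\frac1{\alpha_r\beta_s}=\sum_{i\in U,\,j\in V}\alpha_i\beta_j\ge\sum_{i\in U,\,j\in V}Q_{ij}\ge|U|-(n-|V|)\ge2\lambda n,
\]
because the rows in $U$ have total weight $|U|$ and the columns outside $V$ have total weight $n-|V|$. Separating the rows in $U$ from the others,
\[
\sum_iQ_{i\sigma(i)}\le\sum_i\alpha_i\beta_s\le1+(n-|U|)\,\alpha_r\beta_s\le1+\frac{(\frac12-\lambda)n}{2\lambda n}=1+\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:KL}]
If $n=1$ then $L=0$, so let $n\ge2$. Fix $\sigma\in\chi_G$. In a run with order $\pi$ that produces $\sigma$, the columns still free at step $k$ are $\sigma(\pi(1)),\dots,\sigma(\pi(k))$. The normalizing constant at that step is therefore at most
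\[
W_k=\sum_{l=1}^kQ_{\pi(k),\sigma(\pi(l))},
\]
and so $p_\pi(\sigma)\ge\prod_iQ_{i\sigma(i)}\big/\prod_kW_k$, as in \cite{AR,ADRS}. By \eqref{eq:scaling}, the numerator equals $\prod_i\alpha_i\beta_i$ for every perfect matching, so it equals $\per(Q)/M(G)$. Theorem~\ref{thm:vdw} now gives
\begin{equation}\label{eq:product}
\rho(\pi,\sigma)\le\frac{\prod_kW_k}{\per(Q)}\le\prod_{k=1}^n\frac{nW_k}{k}.
\end{equation}

Keep $\sigma$ fixed, let $\pi$ be uniform, and write $\tau=\sum_iQ_{i\sigma(i)}$. The term $l=k$ of $W_k$ is a uniform choice among the $n$ entries of $Q$ on $\sigma$, whose sum is $\tau$. Each of the other $k-1$ terms is a uniform choice among the remaining $n(n-1)$ entries, whose sum is $n-\tau$. By Lemma~\ref{lem:trace},
\begin{equation}\label{eq:mean}
n\,\E_\pi W_k=\tau+(k-1)\frac{n-\tau}{n-1}=k+\frac{n-k}{n-1}(\tau-1)\le k+\kappa.
\end{equation}
Take logarithms in \eqref{eq:product}, and use $\log x\le x-1$ and \eqref{eq:mean}:
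\[
\E_\pi\log\rho(\pi,\sigma)\le\sum_{k=1}^n\Big(\frac{n\,\E_\pi W_k}{k}-1\Big)\le\sum_{k=1}^n\frac\kappa k\le\kappa(1+\log n).
\]
The average of the left side over $\sigma\in\chi_G$ is $L$.
\end{proof}

\begin{remark}
The coefficient of $\log n$ in Lemma~\ref{lem:KL} is twice the one stated in \cite[Lemma~3.3]{ADRS}. Lemma~\ref{lem:IS} makes up for this, so nothing is lost in Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Once $Q$ exists, the proof of Lemma~\ref{lem:KL} needs only an upper bound on $\tau$. For a $d$-regular graph, $Q=A/d$ and $\tau=n/d$, so the argument applies with $n/d-1$ in place of $\kappa$. For fixed $\epsilon,\gamma>0$, polynomially many samples therefore suffice for all regular bipartite graphs of degree at least $\gamma n$, even when $\gamma<\frac12$.
\end{remark}

\appendix
\section{Drawing One Sample in Cubic Time}\label{sec:time}

We use the classical alternating-cycle test for extendable edges, following \cite[Appendix~A]{ADRS}. As there, $Q$ is part of the input, and arithmetic operations and random numbers have unit cost.

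\begin{prop}\label{prop:time}
Algorithm~1 can be run in time $O(n^3)$.
\end{prop}

\begin{proof}
Maintain a perfect matching $F$ of the graph $H$ induced by the unmatched vertices. The first $F$ is found by $n$ augmenting-path searches, in total time $O(n^3)$. Direct the edges of $F$ from $Y$ to $X$, and the other edges of $H$ from $X$ to $Y$.

Let $x\in X$ be the current vertex. An edge $xy$ of $H$ is extendable if and only if there is a directed path from $y$ to $x$. For $xy\in F$ both statements hold. For $xy\notin F$, such a path forms an alternating cycle with $xy$, and exchanging edges along the cycle turns $F$ into a perfect matching containing $xy$. Conversely, if a perfect matching $F'$ of $H$ contains $xy$, then $xy$ lies on an alternating cycle of $F\triangle F'$, which supplies the path.

One backward search from $x$ thus finds all extendable edges at $x$, and their paths, in time $O(n^2)$. After drawing $y$, exchange along its cycle if $xy\notin F$, and delete $x$ and $y$. Each of the $n$ steps costs $O(n^2)$.
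\end{proof}

\end{document}
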